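# A triangle and a star: an elementary proof of an exceptional Ramsey threshold in random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gugelmann, Nenadov, Person, Škorić, Steger and Thomas proved that for every $k\ge4$ there is a $k$-uniform hypergraph whose random Ramsey threshold is given neither by its $k$-density nor by the appearance of a small subgraph. We give a short, self-contained proof. The example is the disjoint union of a triangle and a star, and its threshold is $n^{-2/3}$ for every $k\ge4$. The proof uses only the pigeonhole principle and first and second moments.

## 1. Introduction

Let $H^k(n,p)$ be the random $k$-uniform hypergraph ($k$-graph) on $[n]$ in which each $k$-set is an edge independently with probability $p$. We write $G\to(F_1,F_2)$ if every red/blue colouring of the edges of $G$ contains a red $F_1$ or a blue $F_2$, and $G\to(F)$ if $G\to(F,F)$. An event holds *a.a.s.* if its probability tends to $1$ as $n\to\infty$ with $k$ fixed. For $k$-graphs with at least two edges, and with $m_k(F_1)\ge m_k(F_2)$ in the second formula, put

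$$
m_k(F)=\max_{J\subseteq F,\ v(J)>k}\frac{e(J)-1}{v(J)-k},
\qquad
m_k(F_1,F_2)=\max_{J\subseteq F_1,\ e(J)\ge1}\frac{e(J)}{v(J)-k+1/m_k(F_2)}.
$$

Rödl and Ruciński [9, 10] showed that the threshold for $G(n,p)\to(F)$ is $n^{-1/m_2(F)}$ unless $F$ is a star forest. For star forests it is determined by the appearance of a fixed subgraph. Conlon and Gowers [3] and Friedgut, Rödl and Schacht [4] extended the upper bound $O(n^{-1/m_k(F)})$ to hypergraphs. The main theorem of Gugelmann, Nenadov, Person, Škorić, Steger and Thomas shows that hypergraphs have a further type of threshold.

**Theorem 1** ([5, Theorem 3]). *For every $k\ge4$ there are a $k$-graph $F$ and constants $1<\theta<m_k(F)$ and $c,C>0$ such that*

$$
\lim_{n\to\infty}\mathbb P\big[H^k(n,p)\to(F)\big]=
\begin{cases}0&\text{if } p\le cn^{-1/\theta},\\ 1&\text{if } p\ge Cn^{-1/\theta}.\end{cases}
$$

### Previous work

In [5], $F$ is the disjoint union of a tight cycle and $K_3^{+k}$, and $\theta$ is the asymmetric density of this pair. Here $G^{+k}$ is obtained from a graph $G$ by adding the same $k-2$ new vertices to every edge.

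The 1-statement in [5] uses hypergraph containers, Ramsey supersaturation, the Janson and FKG inequalities, and the theorem of [3, 4]. The 0-statement uses an analysis of grow sequences and two long case analyses. One verifies a balancedness condition, and the other colours all sufficiently sparse $k$-graphs.

Later general theorems can replace parts of that proof. Mousset, Nenadov and Samotij [7] proved the asymmetric 1-statement without a balancedness assumption, again using containers. Bowtell, Hancock and Hyde [1] reduced the asymmetric 0-statement to a deterministic colouring problem when $m_k(F_2)>1$. I know of no earlier elementary proof of Theorem 1. See [2] for a recent survey of the area.

### What is new

Call three distinct $k$-subsets of a $(k+1)$-set a **triangle**. Each edge omits one vertex, so every triangle is a copy of $T:=K_3^{+k}$. Call $3k$ distinct edges containing a common $(k-1)$-set a **star**, and call that set its **centre**. Every star is a copy of $B:=K_{1,3k}^{+k}$.

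**Theorem 2.** *Let $k\ge4$, and let $F$ be the vertex-disjoint union of $T$ and $B$. Then*

$$
\lim_{n\to\infty}\mathbb P\big[H^k(n,p)\to(F)\big]=
\begin{cases}0&\text{if } p\le k^{-2}n^{-2/3},\\ 1&\text{if } p\ge 5n^{-2/3}.\end{cases}
$$

*The same holds for the property $H^k(n,p)\to(T,B)$.*

Since $m_k(F)\ge m_k(T)=2$, this proves Theorem 1 for all $k\ge4$, with $\theta=3/2$ and explicit constants. Moreover, $m_k(B)=1$ and $m_k(T,B)=3/2$. Thus, as in [5], the symmetric threshold of $F$ is the asymmetric threshold of its two components. The general asymmetric theorems developed in [5] on the way to Theorem 1 are neither used nor reproved here.

The simplification starts from one observation: *every 2-colouring of five edges on $k+1$ vertices contains a monochromatic triangle*, because three of the five edges have the same colour. Five such edges exist precisely when $k\ge4$. In [5], monochromatic triangles are instead forced by the denser hypergraph $K_6^{+k}$, which for $k=4$ leads to the requirement $\theta>15/8$. The five-edge configuration leaves room to replace the tight cycle by a star. The 1-statement then reduces to counting edges, and the 0-statement to a longest-path argument.

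The ideas of taking a disjoint union and splitting the vertex set into three parts come from [5]. Growing an unlikely configuration inside a Ramsey subgraph is the standard approach to 0-statements; see [6, 8, 9]. The proofs below use no result from these papers.

## 2. The 1-statement

By monotonicity we may take $p=5n^{-2/3}$. Put $m=\lfloor n/3\rfloor$ and $N=\binom m{k-1}$.

**Lemma 3.** *A.a.s. $H^k(m,p)$ contains five edges on $k+1$ vertices, and also contains $6N$ edge-disjoint triangles.*

*Proof.* Fix $j\in\{3,5\}$, and call $j$ distinct $k$-subsets of a $(k+1)$-set a *cluster*. Let $X$ count the clusters in $H^k(m,p)$, and let $Y$ count the ordered pairs of distinct clusters in it that share an edge. Since $k\ge4$,

$$
\mu:=\mathbb EX=\binom m{k+1}\binom{k+1}{j}p^j=\Theta\big(n^{k+1-2j/3}\big)\to\infty .
$$

A given cluster shares an edge with $O(1)$ other possible clusters on the same vertex set, and each of these needs at least one further edge. It shares an edge with $O(n)$ possible clusters on other vertex sets. Each of those needs $j-1$ further edges, because two edges of a cluster determine its vertex set. Hence

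$$
\mathbb EY=O\big(\mu(p+np^{j-1})\big)=o(\mu),
\qquad
\operatorname{Var}X\le\mu+\mathbb EY=o(\mu^2).
$$

By the inequalities of Chebyshev and Markov, a.a.s. $X-Y\ge0.9\mu$. Discarding every cluster that shares an edge with another then leaves at least $0.9\mu$ edge-disjoint clusters. The case $j=5$ gives the first claim. The case $j=3$ gives the second, since

$$
\frac{0.9\mu}{N}=0.9\cdot\frac{k-1}{6}\,(m-k+1)(m-k)\,p^3\ \longrightarrow\ \frac{25(k-1)}{12}>6. \qquad\blacksquare
$$

In a star-free $k$-graph every $(k-1)$-set lies in fewer than $3k$ edges, and every edge contains $k$ such sets. Therefore

$$
\text{every $k$-graph with $m$ vertices and at least $3N$ edges contains a star.}\tag{1}
$$

Let $H=H^k(n,p)$, and fix disjoint $m$-sets $V_1,V_2,V_3\subseteq[n]$. A.a.s. each $H[V_i]$ satisfies the conclusion of Lemma 3. Consider any red/blue colouring of such an $H$.

The five edges on $k+1$ vertices in $V_1$ contain a monochromatic triangle, say a red one. If $V_2$ or $V_3$ contains a red star, we have a red $F$. Otherwise, by (1), each of $V_2$ and $V_3$ spans fewer than $3N$ red edges. In each of them, more than $3N$ of the edge-disjoint triangles are then entirely blue. So $V_2$ contains a blue triangle and, by (1), $V_3$ contains a blue star. Together they form a blue $F$. Thus $H\to(F)$.

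Since $F$ contains both $T$ and $B$, the property $H\to(F)$ implies $H\to(T,B)$. This proves both 1-statements. $\blacksquare$

## 3. The 0-statement

By the implication just noted, it suffices to show that a.a.s. $H^k(n,p)\not\to(T,B)$ when $p\le k^{-2}n^{-2/3}$. We write $S+x$ for $S\cup\{x\}$ and $S-z$ for $S\setminus\{z\}$.

A **chain** of length $\ell\ge0$ is a sequence $S_0,T_1,S_1,\dots,T_\ell,S_\ell$ of $(k-1)$-sets $S_i$ and triangles $T_i$ such that, for $1\le i\le\ell$:

- $V(T_i)$ consists of $S_{i-1}$ and two *new* vertices, which do not occur earlier in the sequence;
- $S_i\subseteq V(T_i)$ and $S_i\ne S_{i-1}$.

The edges of the chain are the edges of its triangles. Every edge of $T_i$ contains one of the two new vertices of $T_i$, so the chain has $3\ell$ distinct edges.

Let $U$ be the vertex set of the chain, and call $S=S_\ell$ its *end*. Then $|U\setminus S|=2\ell$, and

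$$
\text{at most two edges of the chain contain } S. \tag{2}
$$

Indeed, if $\ell\ge1$, then $S$ contains a new vertex of $T_\ell$. So any such edge belongs to $T_\ell$, and only two $k$-subsets of $V(T_\ell)$ contain $S$.

For a vertex $x\notin S$, an **attachment at $x$** is a set of edges of the following form:

- if $x\in U$: the single edge $S+x$, provided it is not an edge of the chain;
- if $x\notin U$: the two edges $S+x$ and $S+x+y-z$, for some $y\in U\setminus S$ and $z\in S$.

Both edges of an attachment of the second kind have $x$ as their only vertex outside $U$. Hence attachments at distinct vertices share no edges with each other or with the chain.

**Lemma 4.** *If $H\to(T,B)$, then $H$ contains a chain with attachments at $3k-2$ distinct vertices.*

*Proof.* Let $G\subseteq H$ be edge-minimal subject to $G\to(T,B)$. Every edge $e$ of $G$ lies in both a triangle and a star of $G$. Otherwise we could colour $G-e$ with no red triangle and no blue star, and then colour $e$ red if it lies in no triangle, or blue if it lies in no star. In particular, every edge of $G$ contains a *centre*, by which we mean the centre of a star of $G$.

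A centre by itself is a chain of length $0$. Take a longest chain in $G$ whose end $S$ is a centre, and let $U$ be its vertex set. By (2), there are at least $3k-2$ vertices $x$ such that $S+x$ is an edge of $G$ but not of the chain. We show that $G$ contains an attachment at each such $x$.

This is immediate if $x\in U$, so suppose $x\notin U$. Choose a triangle $T'$ of $G$ containing the edge $S+x$, and write $V(T')=S+x+y$. At most two of its three edges contain $S$, so $T'$ has an edge $S+x+y-z$ with $z\in S$. This edge contains a centre $S'$, and $S'\ne S$ because $z\notin S'$.

If $y\notin U$, appending $T',S'$ gives a longer chain ending in a centre, a contradiction. Hence $y\in U\setminus S$, and the edges $S+x$ and $S+x+y-z$ form an attachment at $x$. $\blacksquare$

It remains to take a union bound. Let $p\le k^{-2}n^{-2/3}$. Each step of a chain is specified by two new vertices, a triangle on the resulting $(k+1)$-set, and a $(k-1)$-subset of that set. This gives at most

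$$
\binom n2\binom{k+1}3\binom{k+1}2\le k^5n^2
$$

choices per step. The expected number of chains of length $\ell$ in $H^k(n,p)$ is therefore at most

$$
n^{k-1}\big(k^5n^2p^3\big)^\ell\le n^{k-1}k^{-\ell}.
$$

For a fixed chain of length $\ell$, summing over all possible attachments $A$ at all vertices gives

$$
\sum_A p^{|A|}\ \le\ 2\ell p+2\ell(k-1)np^2\ \le\ 2k\ell\,n^{-1/3}.
$$

A chain and attachments at distinct vertices are edge-disjoint, so they appear independently. By Lemma 4,

$$
\mathbb P\big[H^k(n,p)\to(T,B)\big]
\ \le\ \sum_{\ell\ge0}n^{k-1}k^{-\ell}\big(2k\ell\,n^{-1/3}\big)^{3k-2}
\ =\ n^{-1/3}\sum_{\ell\ge0}\frac{(2k\ell)^{3k-2}}{k^{\ell}}
\ =\ O(n^{-1/3}).
$$

This proves both 0-statements, and completes the proof of Theorem 2 and hence of Theorem 1. $\blacksquare$

## References

[1] C. Bowtell, R. Hancock and J. Hyde, *Proof of the Kohayakawa–Kreuter conjecture for the majority of cases*, arXiv:2307.16760.

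[2] D. Conlon, *Combinatorial theorems relative to sparse sets*, arXiv:2608.01525.

[3] D. Conlon and W. T. Gowers, *Combinatorial theorems in sparse random sets*, Ann. of Math. 184 (2016), 367–454.

[4] E. Friedgut, V. Rödl and M. Schacht, *Ramsey properties of random discrete structures*, Random Structures Algorithms 37 (2010), 407–436.

[5] L. Gugelmann, R. Nenadov, Y. Person, N. Škorić, A. Steger and H. Thomas, *Symmetric and asymmetric Ramsey properties in random hypergraphs*, Forum Math. Sigma 5 (2017). Numbering follows arXiv:1610.00935.

[6] Y. Kohayakawa and B. Kreuter, *Threshold functions for asymmetric Ramsey properties involving cycles*, Random Structures Algorithms 11 (1997), 245–276.

[7] F. Mousset, R. Nenadov and W. Samotij, *Towards the Kohayakawa–Kreuter conjecture on asymmetric Ramsey properties*, Combin. Probab. Comput. 29 (2020); arXiv:1808.05070.

[8] R. Nenadov and A. Steger, *A short proof of the random Ramsey theorem*, Combin. Probab. Comput. 25 (2016), 130–144.

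[9] V. Rödl and A. Ruciński, *Lower bounds on probability thresholds for Ramsey properties*, in Combinatorics, Paul Erdős is Eighty, Vol. 1, János Bolyai Math. Soc., 1993, 317–346.

[10] V. Rödl and A. Ruciński, *Threshold functions for Ramsey properties*, J. Amer. Math. Soc. 8 (1995), 917–942.
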